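\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathpazo,parskip,fullpage,enumitem,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{A Short Proof of the Recolouring Version of Reed's Bound\\ for Odd-Hole-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reed's conjecture bounds the chromatic number by the average of the clique number and the maximum degree plus one, rounded up. De Meyer, Legrand-Duchesne, Le\'on, Planken and Tamitegama proved that, with one colour more than this bound, all colourings of an odd-hole-free graph are Kempe equivalent. We give a short and self-contained proof of their theorem in its full, local form. It consists in deleting a vertex, taking a shortest sequence of Kempe changes in what remains, and rerouting its first two steps.
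\end{abstract}

\section{Introduction}

Every graph $G$ needs at least $\omega(G)$ colours and can be coloured with $\Delta(G)+1$, where $\omega(G)$ is its clique number and $\Delta(G)$ its maximum degree. A conjecture of Reed~\cite{Reed} asserts that $\lceil(\omega(G)+\Delta(G)+1)/2\rceil$ colours always suffice. King~\cite{King} proposed to replace this quantity by the local parameter
\[
 f(G)=\max_{v\in V(G)}\left\lceil\frac{\omega(v)+\deg(v)+1}{2}\right\rceil,
\]
in which $\omega(v)$ is the maximum size of a clique through $v$. Aravind, Karthick and Subramanian~\cite{AKS} established the bound for graphs with no \emph{odd-hole}, that is, with no induced cycle of odd length at least five.

\subsection{Recolouring odd-hole-free graphs}

A \emph{Kempe change} exchanges two colours on one component of the subgraph induced by these two colours. Two $k$-colourings are \emph{Kempe equivalent} if a sequence of Kempe changes leads from one to the other, and a graph is \emph{$k$-recolourable} if this holds for any two of its $k$-colourings.

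Bonamy, Kaiser and Legrand-Duchesne (see~\cite{LD}) conjectured that an odd-hole-free graph $G$ is $k$-recolourable as soon as $k\ge\lceil(\omega(G)+\Delta(G)+1)/2\rceil$. They obtained this conclusion for $k>\lceil(\chi(G)+\Delta(G)+1)/2\rceil$, where $\chi(G)$ is the chromatic number. The main theorem of~\cite{DLLPT} comes within one colour of the conjecture.

\begin{theorem}[De Meyer, Legrand-Duchesne, Le\'on, Planken and Tamitegama {\cite[Theorem~4]{DLLPT}}]\label{thm:main}
\leavevmode
\begin{enumerate}[label=(\roman*),nosep]
\item If each odd-hole of a graph $G$ has a vertex of degree at most $f(G)$, then $G$ is $k$-recolourable whenever $k>f(G)$.
\item For every $k\ge3$, some perfect graph $G$ with $\lceil(\omega(G)+\Delta(G)+1)/2\rceil=k+1$ fails to be $k$-recolourable.
\end{enumerate}
\end{theorem}

The only earlier proof of (i) that we know of is the one in~\cite{DLLPT}. It deletes a vertex $v$ and imitates in $G$ a sequence of Kempe changes of $G\setminus v$. The imitation is inexact, so that proof carries along a set of ``bad'' Kempe chains, subject to an invariant called faithfulness. The invariant is restored after each step by a case analysis, and a separate argument removes the last errors.

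\subsection{Summary}

We prove Theorem~\ref{thm:main} with no such invariant. Instead of imitating a given sequence, we choose a shortest one between two inequivalent colourings. Minimality forces its first two changes to involve at most three colours. A single change on two other colours makes room for $v$ during both steps, and this yields a shorter counterexample.

The new part is this minimality argument. The other ingredients are borrowed, and we reprove them. Lemma~\ref{lem:step} is the observation behind the vertex-deletion lemma of Las Vergnas and Meyniel~\cite{LVM} (see also~\cite[Lemma~1]{CM}). Lemma~\ref{lem:free}, which frees a colour while avoiding three given ones, adapts the count of uniquely coloured neighbours in~\cite[Lemma~3.2]{DLLPT}; for earlier colouring arguments in this class, see~\cite{AKS,LD}. The independence of changes on disjoint colours is also used in~\cite{DLLPT}, and induction on the length of a sequence in a smaller graph appears for instance in~\cite{MMS}. The example for (ii) is the folklore one given in~\cite{DLLPT}.

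Section~\ref{sec:prel} fixes the notation and Section~\ref{sec:proof} contains the proof.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple. Throughout, $k\ge2$, and a \emph{colouring} is a proper colouring with colours from $[k]=\{1,\dots,k\}$, not all of which need appear. For a pair $P$ of colours, a \emph{$P$-chain} is a component of the subgraph induced by the vertices with a colour in $P$. Exchanging the two colours on a $P$-chain is a Kempe change that \emph{uses} $P$. Kempe changes are reversible, and moving one vertex to a new colour absent from its neighbourhood is a Kempe change. We need two standard facts.

\begin{remark}\label{rem:pair}
Let $P$ be a pair of colours. If every vertex on which two colourings differ has a colour in $P$ in both, then they are Kempe equivalent. Indeed, they have the same $P$-chains, and as a chain is connected and bipartite, on each chain they either agree or are opposite.
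\end{remark}

\begin{remark}\label{rem:commute}
Two Kempe changes that use disjoint pairs of colours commute, since neither alters the two colour classes that define the other.
\end{remark}

When a vertex $v$ of $G$ has been fixed, we write $G'=G\setminus v$. A colour is \emph{free} in a colouring of $G'$ if no neighbour of $v$ has it. A colouring of $G'$ is \emph{extendable} if it has a free colour, or equivalently if it is the restriction of a colouring of $G$.

\section{Recolourability of odd-hole-free graphs}\label{sec:proof}

We deduce Theorem~\ref{thm:main}(i) from the following statement about a single vertex. Part (ii) is proved in Subsection~\ref{ssec:tight}.

\begin{proposition}\label{prop:vertex}
Let $v$ be a vertex of a graph $G$ such that either
\begin{enumerate}[label=(\alph*),nosep]
\item $\deg(v)<k$, or
\item $v$ lies on no odd-hole and $\deg(v)+\omega(v)\le 2k-3$.
\end{enumerate}
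If $G\setminus v$ is $k$-recolourable, then so is $G$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) assuming Proposition~\ref{prop:vertex}]
Fix $G$ and $k>f(G)$, and let $H$ be a non-empty induced subgraph of $G$. An odd-hole of $H$ is an odd-hole of $G$, so if there is one, then some vertex satisfies (a) in $H$. If there is none, then every vertex $v$ satisfies (b) in $H$, because
\[
 \deg_H(v)+\omega_H(v)\le\deg_G(v)+\omega_G(v)\le 2f(G)-1\le 2k-3.
\]
By induction on the number of vertices, starting from the empty graph, all induced subgraphs of $G$ are $k$-recolourable.
\end{proof}

The proposition rests on two lemmas, whose proofs are in Subsections~\ref{ssec:step} and~\ref{ssec:free}.

\begin{lemma}\label{lem:step}
Let $v$ be any vertex of $G$. Two colourings of $G$ whose restrictions to $G'$ differ by at most one Kempe change are Kempe equivalent.
\end{lemma}

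\begin{lemma}\label{lem:free}
Suppose that $v$ satisfies (b). Let $\gamma$ be a colouring of $G'$ that is not extendable, and let $T$ be a set of at most three colours. Then $\gamma$ admits a Kempe change that uses no colour of $T$ and makes one of its own two colours free.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
Suppose that $G$ has two colourings $\alpha$ and $\beta$ that are not Kempe equivalent. Their restrictions are joined by a sequence
\[
 \alpha|_{G'}=\gamma_0,\ \gamma_1,\ \dots,\ \gamma_h=\beta|_{G'}
\]
of colourings of $G'$, each obtained from the previous one by a Kempe change. Choose $\alpha$, $\beta$ and the sequence so that $h$ is minimum. Lemma~\ref{lem:step} gives $h\ge2$. Moreover, for every such choice, \emph{$\gamma_1$ is not extendable}: an extension would be equivalent to $\alpha$ by Lemma~\ref{lem:step}, and could replace $\alpha$ with a smaller $h$. In particular $\deg(v)\ge k$, so (b) holds.

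Let $P$ and $Q$ be the pairs used by the first two changes. If they are disjoint, then one of them avoids $\alpha(v)$, and by Remark~\ref{rem:commute} we may perform the corresponding change first. This leaves $\alpha(v)$ free in the new $\gamma_1$, which is impossible. Hence $|P\cup Q|\le3$.

By Lemma~\ref{lem:free}, there are a pair $R$ disjoint from $P\cup Q$ and an $R$-chain $K$ of $\gamma_1$ on which exchanging the colours frees some $c\in R$. Each colour of $R$ occupies the same vertices in $\gamma_0$, $\gamma_1$ and $\gamma_2$. We can therefore exchange the colours on $K$ in all three, and $c$ is free in the resulting colourings $\delta_0$, $\delta_1$ and $\delta_2$ (see Figure~\ref{fig:detour}).

Thus $\gamma_0,\delta_0,\delta_1,\delta_2$ are all extendable, and by Remark~\ref{rem:commute} consecutive ones differ by a Kempe change. Applying Lemma~\ref{lem:step} three times shows that an extension $\alpha^*$ of $\delta_2$ is equivalent to $\alpha$, and so not to $\beta$. But the sequence $\delta_2,\gamma_2,\dots,\gamma_h$ joins the restrictions of $\alpha^*$ and $\beta$ in $h-1$ changes, a contradiction.
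\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.1,yscale=1.5]
 \node[draw] (g0) at (0,1) {$\gamma_0$};
 \node (g1) at (1,1) {$\gamma_1$};
 \node (g2) at (2,1) {$\gamma_2$};
 \node (gd) at (3,1) {$\cdots$};
 \node[draw] (gh) at (4,1) {$\gamma_h$};
 \node[draw] (d0) at (0,0) {$\delta_0$};
 \node[draw] (d1) at (1,0) {$\delta_1$};
 \node[draw] (d2) at (2,0) {$\delta_2$};
 \draw (g0) -- node[above] {$P$} (g1);
 \draw (g1) -- node[above] {$Q$} (g2);
 \draw (g2) -- (gd);
 \draw (gd) -- (gh);
 \draw (g1) -- node[left] {$R$} (d1);
 \draw (g2) -- node[left] {$R$} (d2);
 \draw[very thick] (g0) -- node[left] {$R$} (d0);
 \draw[very thick] (d0) -- node[below] {$P$} (d1);
 \draw[very thick] (d1) -- node[below] {$Q$} (d2);
\end{tikzpicture}
\caption{The detour. Edges are Kempe changes of $G'$, labelled by the pairs they use, and boxed colourings are extendable.}\label{fig:detour}
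\end{figure}

\subsection{Lifting one Kempe change}\label{ssec:step}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Call the colourings $\alpha$ and $\beta$, and let $P$ be the pair used by the change (any pair if the restrictions are equal). If $\alpha(v)$ and $\beta(v)$ both lie in $P$, then Remark~\ref{rem:pair} applies. Otherwise, by symmetry, assume that $\alpha(v)\notin P$. The colour $\alpha(v)$ is then free in $\beta|_{G'}$ as well as in $\alpha|_{G'}$. Give it to $v$ in $\beta$, which takes at most one Kempe change, and apply Remark~\ref{rem:pair}.
\end{proof}

\subsection{Freeing a colour}\label{ssec:free}

\begin{proof}[Proof of Lemma~\ref{lem:free}]
Let $S$ consist of the neighbours of $v$ that share their colour with no other neighbour of $v$. All $k$ colours appear around $v$, so $\deg(v)\ge|S|+2(k-|S|)$, and hence
\[
 |S|\ge 2k-\deg(v)\ge\omega(v)+3.
\]
So at least $\omega(v)$ vertices of $S$ have a colour outside $T$. Two of them, say $u$ and $w$, are non-adjacent, as $v$ lies in no clique of size $\omega(v)+1$. Put $R=\{\gamma(u),\gamma(w)\}$, and note that $u$ and $w$ are the only neighbours of $v$ with a colour in $R$.

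Let $K$ be the $R$-chain of $\gamma$ through $u$. If $K$ contained $w$, then a shortest path from $u$ to $w$ in $K$ would be an induced path of odd length at least three, with no inner vertex adjacent to $v$. Together with $v$ it would form an odd-hole. Therefore $w\notin K$, and exchanging the colours on $K$ frees $\gamma(u)$.
\end{proof}

\subsection{Frozen colourings of perfect graphs}\label{ssec:tight}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $G$ have vertex set $[3]\times[k]$, with two vertices adjacent when they differ in both coordinates. Then $\omega(G)=3$ and $\Delta(G)=2k-2$, so $(\omega(G)+\Delta(G)+1)/2=k+1$.

To see that $G$ is perfect, regard a set $F$ of its vertices as a set of edges of $K_{3,k}$. The cliques of $G[F]$ are the matchings in $F$, and every star is an independent set of $G[F]$. K\H{o}nig's theorem~\cite{Konig} states that in a bipartite graph a largest matching and a smallest vertex cover have the same size. So $F$ is a union of $\omega(G[F])$ stars, and $\chi(G[F])=\omega(G[F])$.

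Any two classes of the colouring $(i,j)\mapsto j$ induce a $6$-cycle, which is connected. This colouring is thus \emph{frozen}: Kempe changes can only permute its classes. The colouring $(i,j)\mapsto i$ has different classes, so the two are not Kempe equivalent.
\end{proof}

We do not settle the conjecture of Bonamy, Kaiser and Legrand-Duchesne, but stating the induction step for one vertex gives a further case of it.

\begin{remark}
Let $G$ be connected, odd-hole-free and not regular, with $\omega(G)+\Delta(G)$ even, and let $k=\lceil(\omega(G)+\Delta(G)+1)/2\rceil$. Then $2k-3=\omega(G)+\Delta(G)-1$. Every non-empty induced subgraph of $G$ has a vertex of degree less than $\Delta(G)$, and this vertex satisfies (b) in that subgraph. By Proposition~\ref{prop:vertex} and induction, $G$ is $k$-recolourable.
\end{remark}

\end{document}
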